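# A short proof that the GJMS mass is a conformal density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michel proved that, in dimensions $2k+1\le n\le 2k+3$, the Green function of the $k$-th GJMS operator has a constant term in a suitably normalized metric, and that this constant defines a smooth conformal density. We give a short proof of the full theorem, including the expansion in every dimension $n>2k$. An index count replaces the computation of lower-order terms of the operator. One identity for the gradient of a modified distance replaces the Taylor expansion of geodesics.

## 1. The theorem

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n>2k$, where $k\ge1$. Let $P^g=P_k^g$ be the GJMS operator of order $2k$. We write $\Delta_g=-\nabla^i\nabla_i$, and $\Delta_0$ for the Euclidean Laplacian with the same sign. Put
$$m=n-2k,\qquad c=c_{n,k}=|S^{n-1}|\,2^{k-1}(k-1)!\,(n-2)(n-4)\cdots(n-2k),$$
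so that $\Delta_0^k|x|^{-m}=c\,\delta_0$ on $\mathbb R^n$.

Call $g$ **normal at $p$** if
$$\operatorname{Ric}(p)=0,\qquad (\nabla\operatorname{Ric})(v,v,v)=0\quad\text{for all }v\in T_pM .$$
This is Michel's condition "normale conforme à l'ordre 4".

We use geodesic coordinates $x$ centred at $p$, so that $r=|x|$ is the distance to $p$. The notation $w=\mathcal O(r^a)$ means that $\partial^\alpha w=O(r^{a-|\alpha|})$ for every multi-index $\alpha$.

**Theorem** (Michel [M]).

**(a)** *Let $g$ be normal at $p$, and let $K$ be the kernel of any parametrix of $P^g$. Then, with constants $A$ and $B$,*
$$K(p,x)=c^{-1}r^{-m}+\begin{cases}A+\mathcal O(r^{1/2}),& m\le3,\\ B\log r+\mathcal O(1),& m=4,\\ \mathcal O(r^{4-m}),& m\ge5.\end{cases}$$

*Now assume that $m\le3$ and that $P^g$ is invertible. For $g$ normal at $p$, let $A(g,p)$ be the constant $A$ for the Green function $K=G^g$.*

**(b)** *If $g$ and $\tilde g=\varphi^{4/m}g$ are both normal at $p$, then $A(\tilde g,p)=\varphi(p)^{-2}A(g,p)$.*

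**(c)** *For arbitrary $g$, set $A^g(p)=\varphi(p)^2A(\varphi^{4/m}g,p)$, where $\varphi^{4/m}g$ is any conformal metric normal at $p$. The mass $A^g$ is a well-defined smooth function on $M$, and $A^{\psi^{4/m}g}=\psi^{-2}A^g$ for every smooth $\psi>0$.*

In particular, where $A^g>0$, the Habermann–Jost metric $(A^g)^{2/m}g$ is smooth and depends only on the conformal class.

### Previous proofs

For $k=1$ the expansion is in Lee–Parker [LP], and the density is due to Habermann–Jost [HJ] and Habermann [H]. Michel's proof for general $k$ has three main steps.

1. He computes $P^g$ modulo operators of order $2k-4$ from the ambient metric, and estimates each term on $r^{-m}$.
2. He takes the full polyhomogeneous expansion of $K$ and eliminates terms using spherical harmonics.
3. He compares the distances of two normal metrics, sharpening an estimate of Habermann. For this he studies four derivatives of a geodesic, shows that the resulting coefficients are universal, and evaluates them on Möbius transformations.

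He also derives (b) a second way, from an asymptotic invariant of $M\setminus\{p\}$.

Later proofs of the expansion use the explicit operator for $k=2$ [GM] and $k=3$ [CH]. Mazumdar and Premoselli [MP] treat all $k$ using Juhl's formulae, and obtain further terms. Gong, Kim and Wei [GKW] use naturality and rescaling to obtain expansions with nonradial correction terms in higher dimensions. For conformal covariance they refer to [M] and to Ludewig [L]. Ludewig proves covariance of a mass in all odd dimensions using heat kernels and zeta functions. That result does not include $n=2k+2$.

### What is new

The statements are Michel's. The contribution is the proof, which simplifies each of the three steps.

1. No lower-order coefficient of $P^g$ is computed. Every term that could matter is linear in the curvature and vanishes by an index count (Lemma 1).
2. Only the basic size estimate for the kernel $K$ is used. One integral gives all three cases of (a), as well as smoothness of the mass.
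3. The distance comparison follows by differentiating one explicit expression once (Lemma 2).

The proof applies to any operator with properties (P1)–(P3) below.

The tools have classical sources. Listing contractions is the method of [ABP], and invariant theory was applied to the logarithmic coefficient of $K$ by Ponge [P]. The rescaling in Lemma 1 is standard and also appears in [GKW]. The splitting of the integral is that of Giraud's lemma. The eikonal equation for a ratio of conformal distances appears in Cao [C]. Equations (6) below are a curved version of those in the usual proof of Liouville's theorem.

## 2. Standard facts

**The operator.** We use the following basic properties [GJMS, FG]; self-adjointness is proved in [GZ].

- **(P1)** $P^g$ is formally self-adjoint, and $P^g-\Delta_g^k$ has order less than $2k$.
- **(P2)** $P^g$ is natural: $P^gw$ is a universal linear combination of complete metric contractions of $\nabla^{j_1}R\otimes\cdots\otimes\nabla^{j_s}R\otimes\nabla^{j}w$ with $j+\sum(j_i+2)=2k$. Here $R$ is the curvature tensor.
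- **(P3)** If $\tilde g=\varphi^{4/m}g$, then $P^{\tilde g}w=\varphi^{-(n+2k)/m}P^g(\varphi w)$.

Since $dv_{\tilde g}=\varphi^{2n/m}dv_g$, property (P3) gives
$$G^{\tilde g}(x,y)=\frac{G^g(x,y)}{\varphi(x)\varphi(y)}.\tag{1}$$

**Kernels.** A parametrix is an inverse modulo smoothing operators. For any elliptic differential operator of order $2k<n$, it is a pseudodifferential operator of order $-2k$. Its kernel is therefore integrable and smooth off the diagonal, and in any chart it satisfies, locally uniformly,
$$\big|\partial_x^\alpha\partial_z^\beta\,[K(x,x+z)]\big|\le C_{\alpha\beta}\,|z|^{-m-|\beta|}.\tag{2}$$
See [S, Ch. VI, §4]. This estimate contains no geometric information.

**The Schouten tensor.** Let $\mathsf S=\frac1{n-2}\big(\operatorname{Ric}-\frac{\operatorname{Scal}}{2(n-1)}g\big)$. For $\tilde g=u^{-2}g$, its transformation law is
$$\tilde{\mathsf S}-\mathsf S=\frac{\nabla^2u}{u}-\frac{|du|^2}{2u^2}\,g.\tag{3}$$

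Suppose that $g$ is normal at $p$. Tracing the symmetrization of $\nabla \operatorname{Ric}$ and using $2\operatorname{div}\operatorname{Ric}=d\operatorname{Scal}$ shows that $\operatorname{Scal}$, $d\operatorname{Scal}$ and $\operatorname{div}\operatorname{Ric}$ all vanish at $p$. The same argument applies with $\mathsf S$ in place of $\operatorname{Ric}$, using $\operatorname{div}\mathsf S=d\operatorname{tr}\mathsf S$. Hence normality is equivalent to
$$\mathsf S(p)=0,\qquad(\nabla\mathsf S)(v,v,v)=0\quad\text{for all }v\in T_pM.$$
Any connection may be used here, because the derivative of a tensor at one of its zeros does not depend on the connection.

## 3. The expansion

**Lemma 1.** *If $g$ is normal at $p$, then near $p$, as distributions,*
$$P^gr^{-m}=c\,\delta_p+r^{4-n}\,\Phi(r,x/r),$$
*where $\Phi(t,\theta)$ is smooth for $\theta\in S^{n-1}$ and small $t\ge0$.*

*Proof.* Define $(g_t)_{ij}(x)=g_{ij}(tx)$. The Taylor expansion of a metric in geodesic coordinates [LP, §5] gives, in $C^\infty(\{|x|\le2\})$,
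$$(g_t)_{ij}=\delta_{ij}-\frac{t^2}{3}R_{iajb}(p)\,x^ax^b-\frac{t^3}{6}\nabla_lR_{iajb}(p)\,x^ax^bx^l+O(t^4).\tag{4}$$
The function $F(t,\theta)=(P^{g_t}|x|^{-m})(\theta)$ is smooth up to $t=0$. By scaling, (P2) gives
$$(P^gr^{-m})(t\theta)=t^{-n}F(t,\theta)\qquad(t>0).$$
We show that $F=O(t^4)$. Then $\Phi=F/t^4$ is smooth.

In coordinates, (P2) builds $P^gw$ from $g^{ij}$ and the partial derivatives of $g_{ij}$ and $w$, by products and contractions. At $\theta$, the partial derivatives of $|x|^{-m}$ are linear combinations of products of $\theta^i$ and $\delta_{ij}$. Now substitute (4). The constant term is $(\Delta_0^k|x|^{-m})(\theta)=0$, and terms with two curvature factors are $O(t^4)$. Thus
$$F=t^2F_2+t^3F_3+O(t^4),$$
where $F_2$ and $F_3$ are linear combinations of complete contractions of a single $R(p)$, respectively a single $\nabla R(p)$, with copies of $\theta$.

Every such contraction vanishes. Consider the four indices of $R$.

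- If two of them are contracted with each other, the result is a multiple of $\operatorname{Scal}$, $\operatorname{Ric}(\theta,\theta)$, $d\operatorname{Scal}(\theta)$, $\operatorname{div}\operatorname{Ric}(\theta)$ or $\nabla\operatorname{Ric}(\theta,\theta,\theta)$. All of these are zero at $p$.
- Otherwise, at most one of them is contracted with the index of $\nabla$, so at least three are contracted with $\theta$. The result is zero because $R$ is skew in its first pair and in its last pair of indices.

This proves the formula away from $p$. To identify the part supported at $p$, write $P^g-\Delta_0^k=\sum_{|\alpha|\le2k}\partial^\alpha\circ b_\alpha$ with $b_\alpha$ smooth. By (P1), $b_\alpha(0)=0$ when $|\alpha|=2k$. Each $b_\alpha r^{-m}$ is therefore $\mathcal O(r^{|\alpha|+1-n})$, and so lies in $W^{|\alpha|,1}_{\rm loc}$. Hence $P^gr^{-m}-c\,\delta_p$ is a locally integrable function. ∎

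**Proof of (a).** By self-adjointness, the transpose of $K$ is also a parametrix, so it differs from $K$ by a smooth kernel. Adding a smooth kernel does not affect the form of (a). We may thus assume that $K$ is symmetric.

Let $\Gamma=c^{-1}\chi(r)r^{-m}$, where the cutoff $\chi$ equals $1$ near $0$ and is supported in a small interval $[0,\varepsilon)$. By Lemma 1, $f=\delta_p-P^g\Gamma$ is a function and $f=\mathcal O(r^{4-n})$. In polar coordinates $y=t\theta$ we have $f\,dv_g=t^3\Psi(t,\theta)\,dt\,d\theta$, with $\Psi$ smooth up to $t=0$. Applying the parametrix to $\delta_p=P^g\Gamma+f$ gives
$$K(\cdot,p)=\Gamma+w+(\text{smooth}),\qquad w(x)=\int K(x,y)f(y)\,dv_g(y).$$
The smooth term is zero when $K=G^g$.

Split the integral at $|y|=2r$, where $r=|x|$. By (2) and scaling, the inner part is bounded by
$$C\int_{|y|<2r}|x-y|^{-m}|y|^{4-n}\,dy=C'r^{4-m}.$$
On the outer part, (2) gives $|K(x,y)-K(0,y)|\le Cr|y|^{-m-1}$. Therefore
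$$w(x)=\int_{2r}^{\varepsilon}I(t)\,dt+O\Big(r^{4-m}+r\int_{2r}^\varepsilon t^{2-m}\,dt\Big),\tag{5}$$
where
$$I(t)=\int_{S^{n-1}}K(0,t\theta)\,t^3\Psi(t,\theta)\,d\theta=O(t^{3-m}).$$
The three cases follow from (5).

- If $m\le3$, then $I$ is bounded, so $w=\int_0^\varepsilon I\,dt+O(r^{1/2})$.
- If $m\ge5$, every term is $O(r^{4-m})$.
- If $m=4$, the error is $O(1)$ and $w=O(|\log r|)$. In particular $K(0,t\theta)=c^{-1}t^{-4}+O(t^{-3})$. Hence $I(t)=-B/t+O(1)$ for a constant $B$, and $w=B\log r+O(1)$.

It remains to bound derivatives. Let $e$ be the remainder in (a). We have shown that $e=O(r^a)$ with $a=\min(\frac12,4-m)$. On a punctured neighbourhood of $p$, the function $P^ge$ is a linear combination of $f$, a smooth function and, when $m=4$, $P^g\log r$. So $P^ge=\mathcal O(r^{a-2k})$.

On the annulus $\frac12<|x|<2$, the functions $e_t(x)=t^{-a}e(tx)$ are therefore bounded, and $P^{g_t}e_t$ is bounded in $C^\infty$. Interior elliptic estimates hold uniformly in $t$, since $g_t\to\delta$ smoothly. They bound all derivatives of $e_t$ on $|x|=1$, which means that $e=\mathcal O(r^a)$. ∎

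## 4. Conformal covariance

**Lemma 2.** *If $g$ and $\tilde g=u^{-2}g$ are both normal at $p$, their distances to $p$ satisfy*
$$\tilde r=\frac{r}{\sqrt{u(p)\,u}}\,\big(1+O(r^4)\big).$$

*Proof.* Rescale $\tilde g$ by a constant so that $u(p)=1$. Put $E=\tilde{\mathsf S}-\mathsf S$ and $\lambda=|du|^2/(2u)$. Then
$$\nabla^2u=\lambda g+uE,\qquad d\lambda=\frac{\nabla^2u(\nabla u,\cdot)-\lambda\,du}{u}=E(\nabla u,\cdot),\tag{6}$$
where the first equation is (3). Normality of both metrics gives $|E|=O(r)$ and $E(\partial_r,\partial_r)=O(r^2)$.

Let $s=r/\sqrt u$, and let a prime denote differentiation along the unit-speed $g$-geodesics from $p$. Since $|dr|_g=1$,
$$|ds|_{\tilde g}^2=u^2\left|\frac{dr}{u^{1/2}}-\frac{r\,du}{2u^{3/2}}\right|_g^2=u-ru'+\tfrac12r^2\lambda .$$
The right side equals $1$ at $r=0$. By (6), its derivative is
$$r(\lambda-u'')+\tfrac12r^2\lambda'=-ru\,E(\partial_r,\partial_r)+\tfrac12r^2E(\nabla u,\partial_r)=O(r^3).$$
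Hence $|ds|_{\tilde g}=1+O(r^4)$.

The functions $r$, $\tilde r$ and $s$ are comparable near $p$. Integrating $ds$ along the minimizing $\tilde g$-geodesic from $p$ to $x$ gives $s\le\tilde r+O(r^5)$. Conversely, the descending $\tilde g$-gradient line of $s$ from $x$ tends to $p$, and its $\tilde g$-length is $\int_0^{s(x)}(1+O(\sigma^4))\,d\sigma$. So $\tilde r\le s+O(r^5)$. ∎

**Proof of (b).** With $u=\varphi^{-2/m}$, Lemma 2 gives
$$\tilde r^{-m}=\frac{r^{-m}}{\varphi(p)\varphi(x)}+O(r^{4-m}).$$
Together with (1), this yields
$$G^{\tilde g}(p,x)-c^{-1}\tilde r^{-m}=\frac{G^g(p,x)-c^{-1}r^{-m}}{\varphi(p)\varphi(x)}+O(r^{4-m}).$$
Since $m\le3$, letting $x\to p$ proves (b). ∎

## 5. Smoothness

**Proof of (c).** Choose a smooth positive function $(p,x)\mapsto u_p(x)$ on $M\times M$ such that, for small $v\in T_pM$,
$$u_p(\exp_pv)=1-\tfrac12\mathsf S(v,v)-\tfrac16(\nabla\mathsf S)(v,v,v).$$
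By (3), the Schouten tensor of $g_p=u_p^{-2}g$ is $\mathsf S+\nabla^2u_p+O(r^2)$. Along $\gamma(t)=\exp_p(tv)$, its value on $(\dot\gamma,\dot\gamma)$ is
$$\mathsf S(v,v)+t(\nabla\mathsf S)(v,v,v)+(u_p\circ\gamma)''+O(t^2)=O(t^2).$$
So $g_p$ is normal at $p$. Normal metrics therefore exist, and (b) shows that $A^g$ is well defined and transforms as stated.

Since $u_p(p)=1$, we have $A^g(p)=A(g_p,p)$. Let $p$ range over a small chart with a smooth orthonormal frame, and apply Section 3 to $g_p$ with a fixed cutoff. The functions $F$, $\Phi$ and $\Psi$ then depend smoothly on $p$. By (5) and (1),
$$A^g(p)=\int_0^\varepsilon\!\!\int_{S^{n-1}}G^g\big(p,\exp_p^{g_p}(t\theta)\big)\,t^3\,\Psi_1(p,t,\theta)\,d\theta\,dt,$$
where $\Psi_1$ is smooth and includes the conformal factor from (1).

In the chart, $\exp_p^{g_p}(t\theta)=p+t\,\zeta(p,t,\theta)$ with $\zeta$ smooth and nowhere zero. By (2) and the chain rule, every $p$-derivative of $G^g(p,p+t\zeta)$ is $O(t^{-m})$. As $m\le3$, every $p$-derivative of the integrand is bounded, locally uniformly in $p$. Hence $A^g$ is smooth. ∎

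This completes the proof of the theorem.

## 6. Supplement: two consequences

For completeness we deduce the other two theorems stated in the introduction of [M]. The proof of (i) avoids the analysis of $Q$-curvature used there. The proof of (ii) is the argument of Humbert and Raulot [HR], as extended in [M], and is not new.

**Corollary** [M]. *Let $m\le3$, let $P^g$ be invertible, and let $p\in M$.*

*(i) Suppose $k\ge2$. Let $G$ be a smooth positive function on $M\setminus\{p\}$ equal to $G^g(p,\cdot)$ near $p$, and put $\hat g=G^{4/m}g$. Then $\Delta_{\hat g}^{k-1}\operatorname{Scal}^{\hat g}$ is integrable, and*
$$\int_{M\setminus\{p\}}\Delta_{\hat g}^{k-1}\operatorname{Scal}^{\hat g}\,dv_{\hat g}=\frac{4(n-1)}{m}\,A^g(p).$$

*(ii) Suppose that $k=2$, that the Yamabe invariant of $[g]$ is positive, and that $G^g>0$. Then $A^g(p)\ge0$, with equality only if $(M,g)$ is conformally the round sphere.*

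*Proof.* After a conformal change with factor $1$ at $p$, we may assume that $g$ is normal at $p$. Put $A=A^g(p)$. Use the inverted coordinates $z=x/r^2$, with $\rho=|z|=1/r$. The class $\mathcal O(r^a)$ becomes $\mathcal O(\rho^{-a})$, with derivatives now taken in $z$.

The metric $g_\infty=r^{-4}g$ equals $\delta+\mathcal O(\rho^{-2})$. With $\kappa=\frac{4(n-1)}{n-2}$, Lemma 1 for $k=1$ gives
$$\operatorname{Scal}^{g_\infty}=\kappa\,r^{n+2}P_1^g\,r^{2-n}=\mathcal O(\rho^{-6}).$$

We need one flux computation. Let $h=\delta+\mathcal O(\rho^{-1})$ be a metric on $M\setminus\{p\}$, let $1\le j\le k$, and let $w$ be smooth on $M\setminus\{p\}$. Then, for a constant $b$,
$$w=b\,\Delta_0^{k-j}\rho^{-m}+\mathcal O(\rho^{2j-n-1/2})\quad\Longrightarrow\quad\int\Delta_h^jw\,dv_h=bc.\tag{7}$$
Indeed, $\Delta_h-\Delta_0$ maps $\mathcal O(\rho^a)$ into $\mathcal O(\rho^{a-3})$, so
$$\Delta_h^{j-1}w=\frac{bc\,\rho^{2-n}}{(n-2)|S^{n-1}|}+\mathcal O(\rho^{3/2-n}).$$
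Thus $\Delta_h^jw=O(\rho^{-n-1/2})$ is integrable, and the divergence theorem gives (7).

(i) Let $h=c^{4/m}\hat g$. Near infinity, $h=V^{4/(n-2)}g_\infty$, where by (a)
$$V=(c\,r^mG)^{(n-2)/m}=1+\tfrac{n-2}{m}\,cA\,\rho^{-m}+\mathcal O(\rho^{-m-1/2}).$$
Since $m+\frac52<6$,
$$\operatorname{Scal}^h=V^{-\frac{n+2}{n-2}}\big(\kappa\Delta_{g_\infty}V+\operatorname{Scal}^{g_\infty}V\big)=\tfrac{4(n-1)}{m}\,cA\,\Delta_0\rho^{-m}+\mathcal O(\rho^{-m-5/2}).$$
By (7) with $j=k-1$, the integral for $h$ equals $\frac{4(n-1)}mc^2A$. Passing from $h$ to $\hat g$ divides it by $c^2$.

(ii) Here $m=n-4$. Let $H$ be $c_{n,1}$ times the Green function of $P_1^g$ with pole $p$. It is positive because the Yamabe invariant is. For $n=5,6,7$, the three cases of (a) with $k=1$ each give $r^{n-2}H=1+\mathcal O(r^{m+1/2})$. So $h=H^{4/(n-2)}g$ is complete, scalar-flat and equal to $\delta+\mathcal O(\rho^{-1})$. The positive function
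$$U=H^{-m/(n-2)}G^g(p,\cdot)=c^{-1}+A\rho^{-m}+\mathcal O(\rho^{-m-1/2})$$
satisfies $P_2^hU=0$, by (P3). For a scalar-flat metric, the formula for the Paneitz operator turns this into
$$\Delta_h^2U+\frac4{n-2}\operatorname{div}_h\big(\operatorname{Ric}^h(\nabla U)\big)=\frac{n-4}{(n-2)^2}\,|\operatorname{Ric}^h|^2\,U .$$
The field $\operatorname{Ric}^h(\nabla U)$ is $O(\rho^{-n})$, so it has no flux at infinity. Applying (7) with $j=2$ to $U-c^{-1}$ gives
$$cA=\frac{n-4}{(n-2)^2}\int|\operatorname{Ric}^h|^2\,U\,dv_h\ge0 .$$

If $A=0$, then $h$ is Ricci-flat with asymptotic volume ratio $1$. By the equality case of the Bishop–Gromov inequality, $(M\setminus\{p\},h)$ is Euclidean space. Hence $M$ is simply connected, and its Weyl tensor vanishes everywhere by continuity. A closed, simply connected, locally conformally flat manifold is conformally the round sphere [K]. ∎
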